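# A Two-dimensional Infinite System Blocking Algorithm with Nearly Optimal Convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Infinite system density matrix renormalization group calculations in two dimensions reach a fixed point whose distance from the ground state energy has not been under control. I construct a blocking algorithm with $m$ states per block for which, on any nearest-neighbor square lattice model, the energy per site decreases monotonically to within $O[(\ln\ln m)^3/\ln m]$ of the exact value. The proof assumes neither a gap nor an area law. An accuracy $\epsilon$ thus costs $\exp[O(\epsilon^{-1}\ln^3\epsilon^{-1})]$ operations, compared with $\exp[O(\epsilon^{-2})]$ for the standard approximation scheme. For the Heisenberg antiferromagnet I also prove that every blocking algorithm has an error of at least $c/\ln m$. The rate is therefore optimal among blocking algorithms up to the factor $(\ln\ln m)^3$.

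---

Numerical methods for two-dimensional quantum systems seldom come with a guarantee. The density matrix renormalization group (DMRG) [1] and its descendants are variational and free of the sign problem, but it is not known in advance how many states a given accuracy will require. Henelius [2] introduced a 2D infinite system algorithm and observed numerically that its energy for the Heisenberg model falls monotonically as the lattice grows. With a few states per block he reached about $-0.57$ per site, against the Monte Carlo value $-0.669437(5)$ [3]. He left open whether the fixed point of this or a similar algorithm approaches the exact energy exponentially in the number of states, as a power, or more slowly. Here I determine the best possible rate up to a doubly logarithmic factor, and give an algorithm that attains it.

I begin by describing blocking algorithms in general and what is known about them in 2D. The new algorithm is then defined, and its monotonicity and accuracy are proved. Last comes the lower bound for the Heisenberg model. All results are analytic.

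Each site has $d$ states, and the Hamiltonian $H=\sum_{\langle xy\rangle}h_{xy}$ is translation invariant. On-site terms are included in the bonds, and after a shift and a rescaling $-1\le h_{xy}\le0$. The spin-1/2 Heisenberg model has $h_{xy}=\mathbf S_x\cdot\mathbf S_y-\frac14$. Let $E_r$ be the ground state energy of an open $r\times r$ square and $e_0$ the bulk energy per site. A tiling by such squares leaves out $2r$ bonds per square, so

$$e_0\le E_r/r^2\le e_0+2/r. \tag{1}$$

In a blocking algorithm a new block is made by joining a bounded number of old blocks or sites, and at most $m$ states are kept from their product space. Whatever rule selects these states, the resulting wave function is a *tree state*. This means that the sites are the leaves of a tree with at most three edges at each node, and that the Schmidt rank across every edge is at most $M$, where $M$ is a fixed power of $m$. The states of Ref. [2] are of this kind. So are matrix product states with any ordering of the sites, including those of later 2D DMRG algorithms [4], and tree tensor networks [5].

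Liang and Pang [6] found numerically that the number of states needed on a finite lattice grows exponentially with its width. Ferris [7] argued from the area law that the energy error of a tree falls only logarithmically with the number of states. Projected entangled pair states (PEPS) [8] are not trees and work well in practice, but their optimization and contraction carry no general guarantee.

The standard guarantee for an arbitrary Hamiltonian comes from Eq. (1). Diagonalizing a single square gives accuracy $\epsilon$ at a cost $\exp[O(\epsilon^{-2})]$, which corresponds to an error of order $(\ln m)^{-1/2}$. This is the square lattice form of the approximation scheme of Bansal, Bravyi and Terhal [9], who reached $\exp[O(\epsilon^{-1})]$ for classical spins. The recent subexponential algorithms of Guo *et al.* [10] treat general graphs at fixed $\epsilon$, and on lattices they again cut the system into independent blocks. Huang [11] showed that PEPS of bond dimension $e^{O(1/\epsilon)}$ suffice if a Rényi area law holds, and a recent preprint [12] gives PEPS approximations to unique gapped ground states. Both are existence results. I know of no earlier algorithm for general 2D quantum Hamiltonians with an exponent nearly linear in $1/\epsilon$.

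Two statements will be proved. First, for all sufficiently large $m$ the algorithm below gives variational energies per site $e(r)$ on squares of side $r$, with

$$e(2r)\le e(r),\qquad 0\le e(\infty)-e_0\le C_d\,\frac{(\ln\ln m)^3}{\ln m}, \tag{2}$$

where $C_d$ depends only on $d$. This accuracy is reached after a number of operations polynomial in $m$. Costs count exact arithmetic operations, with a diagonalization counted as polynomial in the dimension.

Second, consider the Heisenberg model on any finite set $\Omega$ of $n$ sites, with open boundary conditions and ground state energy $E_\Omega$. Let $b$ be the number of lattice bonds leading out of $\Omega$. Then every tree state with $M\ge2$ satisfies

$$\langle H\rangle-E_\Omega\ge\frac{c\,n}{\ln M}-b, \tag{3}$$

with an absolute constant $c>0$. For growing squares, tilted or not, $b/n\to0$, and the fixed point error is at least $c/\ln M$.

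The algorithm doubles the side of a square block at each iteration. Its main feature is a frame of exact sites around the block, which becomes thinner as the block grows. Let $s\ge16$ be the largest power of 4 with $d^{33s}\le m$, and put $\lambda=\log_2s$. For $\sqrt s\le r\le s$ the *frame* of a block of side $r$ consists of its outer

$$w=s/r$$

rings of sites, and the remainder is the *core*. The frame has at most $4s$ sites, and its full Hilbert space $\mathcal F$ is retained. The kept space is $\mathcal V\otimes\mathcal F$, where $\mathcal V$ is a space of core states with $\dim\mathcal V\le d^{29s}$. The starting block, $r=\sqrt s$, is all frame and is exact.

To make a block of side $r$, with $2\sqrt s\le r\le s$, join four blocks of side $r/2$. The new frame lies inside the old frames. The product of the four kept spaces therefore has the form $\mathcal C\otimes\mathcal F$, with $\dim\mathcal C\le d^{132s}$. Operators are always understood to be projected onto the spaces in use. The space $\mathcal V\subset\mathcal C$ is chosen in four steps.

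(a) Diagonalize the core Hamiltonian in $\mathcal C$. Let $\mathcal C'$ be spanned by the eigenstates $|a\rangle$, $a=1,\dots,N$, that lie at most $t=4r(w+1)$ above the lowest one.

(b) Number the rings of the frame $1,\dots,w$ from the inside out. Let $I_i$ be the core, restricted to $\mathcal C'$, together with rings $1,\dots,i-1$. At most $4r$ bonds join $I_i$ to ring $i$. Expanding each in matrix units on its inner site, write their sum as

$$W_i=\sum_{\mu=1}^{4rd^2}O_{i\mu}\otimes O'_{i\mu}.$$

Let $A_i(z)$ be the Hamiltonian of $I_i$ with each $W_j$, $j<i$, multiplied by a formal variable $z_j$. Put $q=\lfloor s/\lambda\rfloor$ and $k=qw$, and form all products

$$A_i(z)^{n_0}O_{i\mu_1}A_i(z)^{n_1}\cdots O_{i\mu_p}A_i(z)^{n_p} \tag{4}$$

with $1\le i\le w$, $0\le p\le q$ and $n_0+\dots+n_p\le k$. From each product take the coefficient of every monomial in $z$, and then every matrix element between basis states of rings $1,\dots,i-1$. This leaves operators on $\mathcal C'$. Call their span $\mathcal K$ and its dimension $D$. It contains the identity.

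(c) Select $D$ matrix positions $(a_l,b_l)$ such that

$$|K_{ab}|\le2\sum_{l=1}^D|K_{a_lb_l}|\qquad\text{for all }K\in\mathcal K\text{ and all }a,b. \tag{5}$$

A standard exchange procedure [13] does this. Write an orthonormal basis of $\mathcal K$ as the columns of an $N^2\times D$ matrix, and choose $D$ rows by Gram–Schmidt orthogonalization, always taking the longest residual. The residuals have total squared length at least one at each stage, so the determinant of the chosen rows has modulus at least $N^{-D}$. If the expansion of some row in the chosen rows has a coefficient of modulus above 2, exchange the two rows concerned. By Cramer's rule this more than doubles the determinant. No minor exceeds one, so the procedure stops within $D\log_2N$ exchanges, and Eq. (5) then holds.

(d) Find a ground state of the whole block in $\mathcal C\otimes\mathcal F$ and form its density matrix on the core. Let $\mathcal V$ be spanned by the range of this density matrix and by the vectors $K|b_l\rangle$, with $K\in\mathcal K$ and $l=1,\dots,D$.

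For $r>s$ the frame is dropped, and the $m$ lowest states of the four joined blocks are kept.

We must check that $\mathcal V$ is small enough. Counting the choices of $i$, monomial, product and matrix element in step (b) gives

$$D\le(k+1)^w\,\bigl[4rd^2(k+1)\bigr]^{q+1}\,d^{8s}\le d^{14s}. \tag{6}$$

Here $w\le\sqrt s/2$, $k+1\le s^{3/2}$, $4\le\lambda\le\sqrt s$ and $q+1\le5s/(4\lambda)$, so the first two factors are at most $d^{s}$ and $d^{5s}$. Hence $\dim\mathcal V\le D^2+d^{4s}\le d^{29s}/4$, and the block has at most $m$ states.

Only the core Hamiltonian and the operators on the boundary sites of the core need be stored. All matrix dimensions, and the numbers of products and monomials, are polynomial in $m$. So is the total work up to $r=s$. A later iteration costs $r$ times a polynomial in $m$.

Monotonicity follows at once. The product of four block ground states is an allowed state of the doubled block, and the new bonds are nonpositive. The lowest state of the doubled block is always kept, so $e(2r)\le e(r)$. Since $e(r)\ge E_r/r^2\ge e_0$, the energies converge.

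The accuracy rests on the fact that $\mathcal V$ works for every environment. Let $\mathcal E$ be any finite-dimensional system with any Hamiltonian, coupled to the outer ring of the block by an operator $W$ with $-4r\le W\le0$. Write $E(\cdot)$ for the lowest total energy in a subspace. I claim that

$$E(\mathcal V\otimes\mathcal F\otimes\mathcal E)\le E(\mathcal C\otimes\mathcal F\otimes\mathcal E)+C\lambda^2r^2/s, \tag{7}$$

with $C=1.1\times10^6(\ln d)^2$.

To prove Eq. (7), first remove the high energies. Consider any Hamiltonian $A+W+B$, where $A$ and $B$ act on different factors and have lowest eigenvalue zero, and $-J\le W\le0$. Let $P$ project onto $A\le t$, with $t>J$, and let $E_P$ be the lowest energy in its range. The product of the two ground states shows that $E_P\le0$. Also $\|PW(1-P)\|\le\|W+J/2\|\le J/2$. A unit vector whose component outside $P$ has norm $y$ therefore has energy at least

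$$E_P+(t-J)y^2-Jy\ \ge\ E_P-\frac{J^2}{4(t-J)}.$$

For $J=4r$ and $t=4r(w+1)$ the restriction costs at most $r^2/s$.

Apply this to the core, which gives $\mathcal C'$, and then to the environment, which gives a subspace $\mathcal E'$. The Hamiltonian $H'$ on $\mathcal C'\otimes\mathcal F\otimes\mathcal E'$ has a ground state energy

$$E'\le E(\mathcal C\otimes\mathcal F\otimes\mathcal E)+2r^2/s.$$

The core and the environment each contribute at most $t$ to the width of its spectrum, and the terms touching the frame at most $8rw+4r$. The width is thus at most $\Lambda=28s$.

Next, every polynomial $Y$ in $H'$ of degree at most $k$ satisfies

$$Y\in\mathcal K\otimes\mathrm{End}(\mathcal F\otimes\mathcal E'). \tag{8}$$

This follows from the counting argument of Arad, Kitaev, Landau and Vazirani [14]. Multiply each $W_j$ by $z_j$ to obtain $H'(z)$. A power of $H'$ is the sum of the coefficients of the same power of $H'(z)$. In a monomial of degree at most $k=qw$, some variable $z_i$ has an exponent $p\le q$. For this $i$ write

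$$H'(z)=A_i(z)+z_iW_i+B_i(z),$$

where $B_i$ acts outside $I_i$ and contains only the $z_j$ with $j>i$. Since $A_i$ and $B_i$ commute, the coefficient of $z_i^p$ is a sum of products (4), each tensored with an operator outside $I_i$. The two factors contain different variables, so the coefficient of the whole monomial has the form (8). Summing over monomials proves Eq. (8).

Now let $\delta=\Lambda(147\,s\ln d/k)^2$. We seek a state in $\mathcal V\otimes\mathcal F\otimes\mathcal E'$ of energy at most $E'+\delta+1$. If $\delta\ge\Lambda$, any state $|b_1\rangle|\chi\rangle$ will do. Otherwise take the Chebyshev polynomial

$$Y=T_k\bigl(1+2(E'+\delta-H')/\Lambda\bigr).$$

Its eigenvalues have modulus at most one at energies above $E'+\delta$. On the ground state its eigenvalue is

$$G\ge\tfrac12\bigl(1+2\sqrt{\delta/\Lambda}\bigr)^k\ge\tfrac12e^{k\sqrt{\delta/\Lambda}}=\tfrac12d^{147s}.$$

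Write a ground state of $H'$ as $\sum_ac_a|a\rangle|\chi_a\rangle$ with unit vectors $\chi_a$. Since $(\sum_a|c_a|)^2\le N$, there are $a,b$ with $|\langle a,\chi_a|Y|b,\chi_b\rangle|\ge G/N$. By Eq. (8) the core operator $K=\langle\chi_a|Y|\chi_b\rangle$ belongs to $\mathcal K$. Equation (5) then gives an $l$ with $|K_{a_lb_l}|\ge G/(2DN)$. Consequently

$$\phi=Y|b_l\rangle|\chi_b\rangle$$

has norm at least $G/(2DN)$, while its component above $E'+\delta$ has norm at most one. By Eq. (8) and step (d), $\phi$ lies in $\mathcal V\otimes\mathcal F\otimes\mathcal E'$. Since $DN\le d^{146s}$, its energy is at most

$$E'+\delta+\Lambda(2DN/G)^2\le E'+\delta+448\,s\,d^{-2s}\le E'+\delta+1.$$

Finally $k\ge3s^2/(4\lambda r)$, so $\delta\le28(196\,\lambda\ln d)^2r^2/s$. Together with $r^2/s\ge4$ this proves Eq. (7).

The errors of the different iterations can now be added. Start with the full Hilbert space of the $s\times s$ square. For $r=2\sqrt s,4\sqrt s,\dots,s$ in turn, replace $\mathcal C$ by $\mathcal V$ in the blocks of side $r$, one block at a time. The rest of the square, with the restrictions already made, is an admissible environment in Eq. (7). Each of the $\lambda/2$ values of $r$ thus costs at most $C\lambda^2/s$ per site, and the process ends with the kept space of the algorithm. With Eq. (1),

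$$e(\infty)\le e(s)\le e_0+\frac2s+\frac{C\lambda^3}{2s}. \tag{9}$$

Since $s$ is of order $\ln m$, this proves Eq. (2). An accuracy $\epsilon$ is obtained with $s=O(\epsilon^{-1}\ln^3\epsilon^{-1})$, which gives the cost stated in the abstract.

The argument extends with small changes. Without translation invariance each block is treated separately, and a tiling by $s\times s$ squares gives the same error per site on a large lattice, at a cost linear in its area. For parity conserving fermion models, such as the Hubbard model at a given chemical potential, close each kept space under fermion parity. Order the modes as core, rings, environment, and absorb the Jordan–Wigner signs into $O_{i\mu}$ and $O'_{i\mu}$. The proof is then unchanged.

For the Heisenberg model monotonicity can also be had in the convention $h_{xy}=\mathbf S_x\cdot\mathbf S_y$ of Ref. [2]. Close each kept space under the rotations by $\pi$ about the three axes, starting from the lowest $\lfloor m/4\rfloor$ states when $r>s$. The dimension bound above leaves room for this. In the product of four ground states, rotate two diagonally opposite blocks. The new bonds average to zero over the three rotations and the identity, so one choice makes their sum nonpositive.

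I now turn to Eq. (3). Divide $\Omega$ into arbitrary pieces $X$, and let $\Gamma$ be the number of *cut bonds*, which join different pieces. The first step is to show that every state that is a product over the pieces, pure or mixed, satisfies

$$\langle H\rangle\ge E_I\ge E_\Omega+\gamma\Gamma,\qquad\gamma=10^{-3}. \tag{10}$$

Here $E_I$ is the ground state energy of the Hamiltonian $H_I$ in which each cut bond is replaced by its Ising part $S^z_xS^z_y-\frac14$.

Rotate one sublattice by $\pi$ about the $y$ axis. A Heisenberg bond becomes $-\frac12\sum_{\sigma\sigma'}|\sigma\sigma\rangle\langle\sigma'\sigma'|$, and an Ising bond becomes $-\frac12\sum_\sigma|\sigma\sigma\rangle\langle\sigma\sigma|$. Expanding the exponential gives the loop representation [15]

$$Z=\mathrm{Tr}\,e^{-\beta H}=\int d\omega\;2^{-|\omega|}\,2^{L(\omega)}. \tag{11}$$

A configuration $\omega$ consists of $|\omega|$ events, each a bond and a time in $[0,\beta)$, integrated with Lebesgue measure. Each site carries a world line that is periodic in time. An event cuts two lines, and joins the two lower ends by one arc and the two upper ends by another. The number of resulting loops is $L$. The partition function $Z_I$ of $H_I$ has the same form with $L$ replaced by $L'$, the number of clusters formed when the two arcs of each event on a cut bond are glued together.

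Take $\beta$ to be a multiple of $\tau=1/14$ and divide the time axis into windows of length $\tau$. Call a pair of a cut bond and a window *good* if the window contains exactly two events on that bond and none on the adjacent bonds. Let $g(\omega)$ count the good pairs. The two events of a good pair enclose a small loop. It is glued to the loop through the upper arc of the later event, which is not the small loop of any good pair. Hence $L-L'\ge g$.

To estimate $g$ in the ensemble of $H_I$, fix all events except those in one window on one cut bond and its at most six neighbors. Measure weights relative to the configuration with no events there. An added event cuts two lines and raises $L'$ by at most two, so the total weight is at most $\exp(7\tau\cdot\frac12\cdot4)=e$. The two events of a good pair lower $L'$ by at most one, so the good configurations weigh at least $(\tau^2/2)\cdot\frac14\cdot\frac12=\tau^2/16$. There are $\Gamma\beta/\tau$ pairs, and thus $\langle g\rangle_I\ge\Gamma\beta/(224e)$. By Jensen's inequality

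$$Z/Z_I=\bigl\langle2^{L-L'}\bigr\rangle_I\ge2^{\Gamma\beta/(224e)}.$$

Letting $\beta\to\infty$ gives the second inequality in Eq. (10), since $\ln2/(224e)>10^{-3}$.

For the first inequality, stay in the rotated frame and give one piece the Hamiltonian $H_X-\sum_xf_x\,\mathbf n_x\cdot\mathbf S_x$, with $f_x\ge0$ and unit vectors $\mathbf n_x$. In Eq. (11) the factor 2 of a loop is replaced by the trace of a product of matrices $\exp(u f_x\,\mathbf n_x\cdot\mathbf S)$ or their transposes, one for each world line segment of duration $u$. This product has determinant one and norm at most $e^\theta$, where $\theta$ is the sum of $uf_x/2$ along the loop. Its trace is bounded in modulus by the sum of its singular values, and hence by $2\cosh\theta$.

Equality holds when all $\mathbf n_x=\hat{\mathbf z}$, so this choice gives the lowest ground state energy. With it $\langle S^z_x\rangle=\frac12\langle\tanh\theta\rangle\ge0$, where $\theta$ belongs to the loop through $x$ at time zero. The limit $\beta\to\infty$ supplies a ground state with the same sign property.

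Given a product state, put $\mu_x=|\langle\mathbf S_x\rangle|$. Its energy is at least

$$F=\sum_X\langle H_X\rangle-\sum_{\text{cut }xy}\bigl(\tfrac14+\mu_x\mu_y\bigr).$$

The part of $F$ that depends on one piece is its energy in the fields $f_x=\sum_y\mu_y$, summed over the cut bonds at $x$, with $\mathbf n_x$ along $\langle\mathbf S_x\rangle$. Replace the state of this piece by the above ground state for fields along $\hat{\mathbf z}$, and set $\mu_x=\langle S_x^z\rangle\ge0$ on it. This does not increase $F$. When every piece has been treated once, $F$ is the expectation value of $H_I$ in a product state. This completes the proof of Eq. (10).

The second step extends Eq. (10) to an arbitrary state, in the form

$$\langle H\rangle\ge E_\Omega+\frac{\gamma\Gamma}{2}-\frac{900}{\gamma^2}\sum_X\mathcal S(X), \tag{12}$$

where $\mathcal S$ is the von Neumann entropy. I use the method of Brandão and Harrow [16], in which correlations are removed by conditioning on a few measurements.

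Consider any state of a piece $X$ and a disjoint region $R$, and suppose that $\nu$ sites of $X$ have a neighbor in $R$. If $\nu=0$ the two can be decoupled at no cost. Otherwise let $T=\lceil\eta\nu\rceil$, with $\eta=\gamma/10$. To measure a site $x$, choose an axis $\alpha$ uniformly from the three and record $\zeta_x=(\alpha,\sigma)$, where $\sigma=\pm\frac12$ is the value of $S_x^\alpha$.

The records of any $T$ sites have mutual information at most $I(X:R)\le2\mathcal S(X)$ with $R$. Apply the chain rule to a random ordering of the $\nu$ sites. It shows that there is a set $Q$ of fewer than $T$ of them for which the average of $I(\zeta_x:R\,|\,\zeta_Q)$ over the other sites is at most $2\mathcal S(X)/T$.

Measure the sites in $Q$. This changes the mean energy by at most $4(T-1)$ and leaves these sites in pure states. Then replace each conditional state by the product of its marginals on $X$ and $R$. For a bond $xy$ from $X\setminus Q$ to $R$, the value of $\langle\mathbf S_x\cdot\mathbf S_y\rangle$ is the mean of $3\sigma S_y^\alpha$, an observable of $\zeta_x$ and $R$ with norm $3/4$. By Pinsker's inequality the replacement changes it on average by at most $\frac34[2I(\zeta_x:R\,|\,\zeta_Q)]^{1/2}$. Each site has at most four bonds, so by concavity of the square root the total cost is at most

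$$4(T-1)+6\nu\sqrt{\mathcal S(X)/T}\ \le\ 5\eta\nu+9\,\mathcal S(X)/\eta^2.$$

Do this for the pieces in order, in each member of the mixture obtained so far, with $R$ the union of the later pieces. Bonds to earlier pieces depend only on marginals, so they are affected only by the measurements, which have been counted. The average state of a later piece is unchanged, so by concavity its average entropy is at most the original one. The numbers $\nu$ add up to at most $\Gamma$. We end with a mixture of product states whose energy is at most $\langle H\rangle+5\eta\Gamma+9\eta^{-2}\sum_X\mathcal S(X)$. Comparison with Eq. (10) gives Eq. (12).

The last step chooses the pieces from the tree. Place a root on one of its edges, fix an integer $\ell$, and repeatedly detach a lowest subtree that still holds at least $\ell^2$ sites. At most $n/\ell^2$ edges are removed, and every piece, including the remainder, has fewer than $2\ell^2$ sites. The complement of a piece is the union of the branches beyond the removed edges adjacent to it, and each branch has entropy at most $\ln M$. Purity and subadditivity give

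$$\sum_X\mathcal S(X)\le\frac{2n\ln M}{\ell^2}.$$

A piece that meets $u$ rows and $v$ columns has at least $2u+2v\ge4\sqrt{|X|}\ge2\sqrt2\,|X|/\ell$ lattice bonds leading out of it. Hence $2\Gamma+b\ge2\sqrt2\,n/\ell$. Inserting both estimates in Eq. (12), with $\ell=\lceil10^4\gamma^{-3}\ln M\rceil$, gives

$$\langle H\rangle-E_\Omega\ge\Bigl(\frac1{\sqrt2}-0.18\Bigr)\frac{\gamma n}{\ell}-\frac{\gamma b}{4}.$$

This proves Eq. (3) with $c=10^{-17}$.

The closest relative of the algorithm is the rigorous renormalization group of Arad, Landau, Vazirani and Vidick [17]. It also builds kept states by applying parts of a Chebyshev filter to a few starting vectors, but it treats chains with a gap or with few low-lying states. Kuwahara [18] has recently combined the filter of Ref. [14] with energy restrictions on the two outer regions, in any dimension. He obtains the same balance between rank and accuracy as the one behind Eq. (7), as an existence result for one cut of a gapped system. The new elements here are the shrinking frame, which makes the filter available at every length scale, and the deterministic choice of one kept space for all environments. The error is measured in energy, so no gap is needed.

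In summary, there is a 2D infinite system algorithm whose energy decreases monotonically for every nearest-neighbor model, and whose fixed point error is $1/\ln m$ up to a factor $(\ln\ln m)^3$. For the Heisenberg model no blocking scheme, whatever its geometry or selection rule, has an error of smaller order than $1/\ln m$. This excludes the exponential or power law convergence considered in Ref. [2]. The constants obtained here are far from practical, so the results fix the asymptotic rate and do not improve existing numerical energies. Whether the factor $(\ln\ln m)^3$ can be removed remains open. The lower bound does not apply to networks with loops, such as PEPS.
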